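# Stability threshold of a traffic jam with a linearly unstable plateau

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study jams in car-following models in which a driver reacts to the headways ahead and behind. Near the critical point we prove the existence of the asymmetric kink-antikink pair that Hayakawa and Nakanishi obtained by formal perturbation theory. We extend their coexistence curve to second order and to a general optimal velocity function. One of the two coexisting uniform flows is linearly unstable. We prove that a single jam on a long ring is nevertheless nonlinearly stable when the mean headway lies above a threshold, and unstable when it lies below. At the threshold the unstable plateau holds a fraction $1/2+O(\epsilon)$ of the cars, where $\epsilon^2$ is the distance from the critical point. We give the $O(\epsilon)$ term explicitly.

## 1. Introduction

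Cars on a highway and grains falling through a narrow pipe both break up into dense and dilute regions. Near the critical point of a car-following model, this separation is described by a kink and an antikink that join two uniform flows and travel together. The two headways that they join form the coexistence curve.

Hayakawa and Nakanishi [1,2] computed this curve for a model in which drivers also watch the car behind. Their kink and antikink have different widths, and the calculation agrees closely with their simulations. However, one of the two coexisting flows is linearly unstable. Reference [1] ends with two open problems: to justify the perturbation theory, and to explain why a jam containing an unstable flow is stable in simulations.

We solve both problems for long rings. It turns out that the jam is stable on only about half of the coexistence interval. A disturbance drifts around the ring, growing on one plateau and decaying on the other, and each front multiplies it by a transmission factor. Stability requires a net loss over one circuit at every frequency. This puts a sharp bound on the fraction of cars on the unstable plateau. The fraction one half, which occurs in the simulations of Ref. [1], lies just inside the stable range.

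In section 2 we introduce the models, discuss earlier work and state the theorem. In section 3 we construct the kink-antikink pair and the jams on a ring. In section 4 we determine their stability and evaluate the threshold for the model of Ref. [1]. Section 5 contains concluding remarks.

## 2. Models

We consider $N$ cars on a ring with mean headway $\bar h$:
$$\ddot x_n=a\,[F(h_n,h_{n-1})-\dot x_n],\qquad h_n=x_{n+1}-x_n,\qquad x_{n+N}=x_n+N\bar h .\tag{2.1}$$
Here $F$ is smooth, and subscripts on $F$ denote partial derivatives. The choice $F(p,q)=U(p)$ is the optimal velocity (OV) model [3]. The granular model of Ref. [4] has $F=\tilde U(p+q)+{\rm const}\,[\varphi'(p)-\varphi'(q)]$. The model of Ref. [1] has $F=U(p)V(q)$, with
$$U(h)=\tanh(h-2)+\tanh 2,\quad V(h)=1+f_0[1-\tanh(h-2)],\quad f_0=\frac1{1+\tanh2}.\tag{2.2}$$

Komatsu and Sasa [5] reduced the OV model to a perturbed modified Korteweg-de Vries equation and selected a kink by a solvability condition. Hayakawa and Nakanishi found the asymmetric version for (2.2). Kurtze showed that the term causing the asymmetry is generic among forward-looking models as well [6]. He also pointed out, in the symmetric case, that the condition for a single kink only relates the headways on its two sides [7]. All these expansions are formal.

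Rigorous work includes the Hopf bifurcation on a ring [8] and traveling waves of continuum OV models [9]. Ikeda and Miyaji [10] recently constructed fronts and long periodic waves of the OV model when $U$ is close to a step function. To our knowledge, the stability of a jam with an unstable plateau has not been decided.

That an unstable plateau need not destabilize a composite wave was shown by Sandstede and Scheel [11] and Nii [12] for reaction-diffusion pulses on the line. On a ring, however, a disturbance returns to the unstable plateau indefinitely. Moreover, the fronts considered here transmit long waves almost without loss, so this loss has to be calculated. Our general tools are the Evans function [13] and its periodic version [14].

Put $Q(h)=F(h,h)$ and $D(h)=F_1(h,h)-F_2(h,h)$. We assume that at some headway $h_c$
$$Q'>0,\qquad Q''=0,\qquad Q'''<0,\qquad D>0,\qquad D'>0 .\tag{2.3}$$
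The case $D'<0$ reduces to this one by $x_n\to2nh_c-x_n$, which exchanges the two phases. The degenerate case $D'=0$, which includes the OV model, is not treated. With all functions evaluated at $h_c$, define
$$\begin{gathered}c_0=Q',\quad a_c=\frac{2c_0^2}{D},\quad \alpha=\sqrt{\frac{c_0}{|Q'''|}},\quad \beta=\frac{3\alpha D'}{2c_0},\quad d=\frac D{c_0},\\ q_2=-\frac{3\alpha F_{12}}{c_0},\quad q_3=\frac{3\alpha^2D''}{2c_0},\quad q_4=\frac{\alpha^3Q''''}{4c_0},\quad \rho=\frac{4\beta^2+9}{12\beta^2+25},\end{gathered}\tag{2.4}$$
and
$$g_*=\frac32+\frac{5\rho}6+\frac1d\Big[2\beta q_4(1-\rho)+q_3\Big(1-\frac{5\rho}3\Big)+\frac{2\beta q_2}3(1+\rho)\Big].\tag{2.5}$$
We assume $g_*>0$, which means that coexistence occurs for $a<a_c$, and write $a=a_c(1-\epsilon^2)$.

**Theorem.** *For all sufficiently small $\epsilon>0$ the following hold.*

*(a) There are a kink and an antikink with a common speed that join the headways*
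$$h_\pm=h_c\pm A\epsilon+B\epsilon^2+O(\epsilon^3),\qquad A=\alpha\sqrt{6/g_*},\quad B=6\alpha R_1/g_*,\tag{2.6}$$
*where $R_1$ is given in (3.11). Uniform flow is linearly stable at $h_+$ and unstable to long waves at $h_-$.*

*(b) For each $\bar h\in(h_-,h_+)$ and all large $N$, Eq. (2.1) has a traveling wave made of one kink and one antikink, which we call a jam. As $N\to\infty$, the fraction of cars on the plateau $h_-$ tends to $\phi=(h_+-\bar h)/(h_+-h_-)$.*

*(c) There is a threshold*
$$h_*=h_c-C\epsilon^2+O(\epsilon^3),\qquad C=6\alpha(\Theta-R_1)/g_*,\tag{2.7}$$
*where $\Theta$ is the minimum of the rational function (4.9). If $\bar h>h_*$, the jam is orbitally asymptotically stable for all large $N$, in the headways and velocities at fixed ring length. If $\bar h<h_*$, it is unstable for all large $N$, with a growth rate bounded below independently of $N$.*

For the model (2.2) we will find $1.5<C<2.6$.

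## 3. Theory of a kink-antikink pair

In this section we prove (a) and (b). We first collect the linear properties of uniform flow, then construct the two fronts, and finally join them on a ring.

### 3.1 Linear stability of uniform flow

A mode $e^{iqn+\sigma t}$ about the headway $h$ satisfies
$$\sigma^2/a+\sigma=iQ'(h)\sin q-D(h)(1-\cos q).\tag{3.1}$$
For $\cos q\ne1$, both roots have negative real part exactly when $aD>2Q'^2\cos^2(q/2)$. Near $h_c$, uniform flow is therefore stable for $h>h_{\rm neu}$ and unstable to long waves for $h<h_{\rm neu}$, where
$$h_{\rm neu}=h_c+(D/D')\epsilon^2+O(\epsilon^4).$$
The last sentence of (a) thus follows from (2.6).

In the frame $z=n+ct$, a mode $e^{\lambda t+\nu z}$ satisfies $\Delta=0$, where
$$\Delta(\nu,\lambda)=\frac{(\lambda+c\nu)^2}a+\lambda+c\nu-Q'(h)\sinh\nu-D(h)(\cosh\nu-1).\tag{3.2}$$
Let $\Delta_0$ be this function at $(h,a,c)=(h_c,a_c,c_0)$. Its leading terms are $\lambda-c_0\nu^3/6$. At this point every mode with $\cos q\neq1$ is damped. Hence, for real $q$,
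$$\Delta_0(iq,\lambda)\ne0\quad\text{if }\ {\rm Re}\,\lambda\ge0,\ \ |{\rm Im}\,\lambda|<2\pi c_0,\ \ (q,\lambda)\ne(0,0).\tag{3.3}$$

### 3.2 Nonlinear analysis

Write a traveling wave as $x_n=Jt+\int_0^{n+ct}v(z)\,dz$. Then (2.1) becomes
$$\frac{c^2}{a}v'+cv+J=F(I^+v,I^-v),\qquad I^+v=\int_z^{z+1}\!v,\quad I^-v=\int_{z-1}^{z}\!v .\tag{3.4}$$
By the critical state we mean $v=h_c$, $a=a_c$, $c=c_0$, $J=Q(h_c)-c_0h_c$. There the characteristic function of (3.4) is $\Delta_0(\nu,0)/\nu$. By (3.3), its only imaginary zero is the double zero at the origin.

The center manifold theorem for equations of mixed type [15] therefore gives a planar equation
$$v''=f(v,v';a,c,J)\tag{3.5}$$
of any prescribed finite smoothness. The functions $f$, $f_v$ and $f_{v'}$ vanish at the critical state, and in a neighborhood of that state the following hold.

(i) A solution of (3.4) that stays in the neighborhood for all $z$ solves (3.5).

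(ii) A solution of (3.5) that stays in the neighborhood on $[z-1,z+1]$ satisfies (3.4) at $z$.

We introduce the scaling
$$\begin{gathered}v=h_c+\alpha\delta R(\zeta),\qquad \zeta=\delta z,\qquad \epsilon^2=g\delta^2/6,\\ c=c_0(1-\delta^2/6),\qquad J=Q(h_c)-ch_c+c_0\alpha\delta^3\kappa/6 .\end{gathered}\tag{3.6}$$
By (i), constants with $Q(v)=cv+J$ are equilibria of (3.5). Thus $f$ vanishes at $R=R'=\kappa=0$, and it has no term in $(v-h_c)^2$ because $Q''(h_c)=0$. It follows that $f=O(\delta^3)$, so the scaled equation is smooth at $\delta=0$.

By (ii), we may find its expansion by Taylor expanding (3.4). We use
$$\tfrac12(I^++I^-)v=v+\tfrac16v''+O(\delta^5),\qquad (I^+-I^-)v=v'+\tfrac1{12}v'''+O(\delta^6).$$
The result is
$$R''+2\beta RR'+R-R^3=\kappa-\delta M+O(\delta^2),\tag{3.7}$$
$$M=q_4R^4+q_3R^2R'+q_2R'^2+\frac d4R'''+\frac d2(2-g)R',\tag{3.8}$$
where $R'''$ is evaluated with the equation at $\delta=0$.

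At $\delta=\kappa=0$, the saddles $R=\pm1$ are joined by the kink (K) and antikink (A) of Ref. [1]:
$$R=\tanh\theta\zeta,\qquad \theta_{\rm K,A}=\tfrac12\big(\beta\pm\sqrt{\beta^2+2}\big).$$
The adjoint variational equation has the decaying solution $\chi=({\rm sech}\,\theta\zeta)^{1/\theta^2}$. Since $\int\chi\ne0$, Melnikov's theorem shows that each front persists precisely on a smooth surface
$$\kappa=\kappa_{\rm K,A}(\delta,g)=\delta\langle M\rangle_{\rm K,A}+O(\delta^2),$$
where $\langle\cdot\rangle$ is the average with weight $\chi$.

Put $s_j=1/(1+j\theta^2)$. Then $\langle{\rm sech}^2\theta\zeta\rangle=s_1$ and $\langle{\rm sech}^4\theta\zeta\rangle=(s_1+s_3)/2$, so
$$\begin{aligned}\langle M\rangle={}&q_4\Big(1-\frac{3s_1}2+\frac{s_3}2\Big)+\Big(\frac{q_3}2-\frac d4\Big)\theta(s_1-s_3)\\&+q_2\Big(\frac23-\frac{s_1}2-\frac{s_3}6\Big)+\frac d2(2-g)\theta s_1 .\end{aligned}\tag{3.9}$$
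Let $n_1=4\beta^2+9$ and $n_3=12\beta^2+25$. The divided differences of $s_1,\ s_3,\ \theta s_1,\ \theta s_3$ between $\theta_{\rm K}$ and $\theta_{\rm A}$ are $-4\beta/n_1,\ -12\beta/n_3,\ 6/n_1,\ 10/n_3$. Hence
$$\langle M\rangle_{\rm K}-\langle M\rangle_{\rm A}=\Gamma_0\,(g_*-g),\qquad \Gamma_0=3d\sqrt{\beta^2+2}\,/n_1>0 .\tag{3.10}$$

Reversing the signs of $\delta,\zeta,R,\kappa$ leaves (3.6) unchanged, so $\kappa_{\rm K,A}$ are odd in $\delta$. The implicit function theorem, applied to $(\kappa_{\rm K}-\kappa_{\rm A})/\delta$, shows that both fronts exist together for a locally unique $g=g_*+O(\delta^2)$. Then $\delta=\epsilon\sqrt{6/g_*}+O(\epsilon^3)$, and the saddles lie at
$$R=\pm1+\delta R_1+O(\delta^2),\qquad R_1=\tfrac12\big(q_4-\langle M\rangle|_{g=g_*}\big).\tag{3.11}$$
This proves (a).

We need one more consequence of (3.10). At fixed $a$, each front exists along a curve $J=J(c)$. Let $H=-dJ/dc$. From (3.6),
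$$H=h_c+\frac{\alpha}{2\delta}\frac{d(\delta^3\kappa)}{d\delta},\qquad \frac{dg}{d\delta}=-\frac{2g}\delta .$$
Where the two curves cross, $H_{\rm K,A}=h_c+O(\delta^2)$ and $H_{\rm K}-H_{\rm A}=\alpha g_*\Gamma_0\delta^2+O(\delta^3)$. Therefore
$$h_-<H_{\rm A}<H_{\rm K}<h_+ .\tag{3.12}$$

### 3.3 Jams on a ring

Fix $\epsilon$. The two fronts form a heteroclinic cycle of (3.5), to which we apply Lin's theorem [16]. For large $N_\pm$ and parameters near those of the cycle, it gives a unique piecewise orbit that spends lengths $N_\pm$ near $h_\pm$ and has jumps on two fixed sections. The jumps equal the splitting distances of the two fronts, up to errors exponentially small in $\min N_\pm$. The same estimate holds for their parameter derivatives.

By (3.12), the splitting distances have a nonzero Jacobian in $(c,J)$. Both jumps therefore vanish for a unique $(c,J)$, which is continuous in $N_\pm$ and exponentially close to its value on the cycle. The resulting periodic solution is exponentially close to the kink on $[-N_-/2,N_+/2]$, and to the translated antikink on the rest of the period.

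Take $N_++N_-=N$. The solution then lives on a ring of $N$ cars, whose mean headway is the mean of $v$:
$$\frac{N_+h_++N_-h_-}N+O(1/N).$$
By the intermediate value theorem this equals $\bar h$ for some $N_-=\phi N+O(1)$. This proves (b).

## 4. Stability of a jam

In this section we prove (c). We reduce the eigenvalue problem to an ordinary differential equation, study it on the plateaus and at the fronts, and combine the pieces.

A small constant $\lambda_0$ and a large constant $K$ are fixed first. Then $\epsilon$ is taken small, and finally $N$ large. The letter $\ell$ denotes positive constants independent of $N$.

### 4.1 Eigenvalue problem

The linearization about a jam is invariant under $(n,t)\to(n-1,t+1/c)$. Let $\mathcal S$ be the $2N\times2N$ matrix that advances a perturbation by the time $1/c$ and relabels the cars accordingly. Then $\mathcal S^N$ is the monodromy matrix over one temporal period.

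The number $e^{\lambda/c}$ is an eigenvalue of $\mathcal S$ exactly when there is a perturbation of the positions of the form $e^{\lambda t}w(n+ct)$, with $w$ nonzero and $N$-periodic. Such a $w$ satisfies
$$\mathcal L(\lambda)w\equiv\frac1a(\lambda+c\partial)^2w+(\lambda+c\partial)w-F_1I^+w'-F_2I^-w'=0,\tag{4.1}$$
where $F_1,F_2$ are evaluated on the wave. We may take $|{\rm Im}\,\lambda|\le\pi c$.

At $\lambda=0$ there are the solutions $w=1$ and $w=v$, which come from translations in space and time. The first does not affect headways or velocities. By the Andronov-Witt theorem, the jam is orbitally asymptotically stable if the eigenvalue 1 has algebraic multiplicity two and all others lie inside the unit circle. An eigenvalue outside the circle makes it unstable.

For ${\rm Re}\,\lambda\ge0$ and $|\lambda|\ge\lambda_0$, Eq. (3.3) gives
$$|\Delta_0(iq,\lambda)|\ge{\rm const}\,(1+q^2+|\lambda|^2).$$
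The coefficients of $\mathcal L$ differ from those of $\Delta_0(\partial,\lambda)$ by $O(\epsilon)$. Parseval's identity therefore excludes periodic solutions in this range, for every $N$. It remains to examine the half disc
$$\mathbb D=\{{\rm Re}\,\lambda\ge0,\ |\lambda|\le\lambda_0\}.$$

Choose $\eta>0$ so that $\nu=0$ is the only zero of $\Delta_0(\nu,0)$ in $|{\rm Re}\,\nu|\le2\eta$. Let $C^k_\eta$ consist of the functions whose derivatives up to order $k$ are $O(e^{\eta|z|})$. The operator $\Delta_0(\partial,0)$ maps $C^3_\eta$ onto $C^1_\eta$, and its kernel consists of the polynomials of degree at most two. For surjectivity, split the right-hand side between two half-lines and invert along ${\rm Re}\,\nu=\pm\eta$; see Ref. [17]. Consequently
$$w\mapsto\big(\mathcal L(\lambda)w,\ w(0),\ w'(0),\ w''(0)\big)$$
is an isomorphism at the critical state. By a Neumann series it remains one for all small profiles and small $\lambda$. The same holds with $2\eta$ in place of $\eta$.

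The solutions of (4.1) in $C^3_\eta$ thus form a three-dimensional space. On it, $w'''(z)$ is a linear function of $w(z),w'(z),w''(z)$ at each $z$.

To identify this relation at $\lambda=0$, differentiate (ii) with respect to the initial data. Every solution of $\psi''=f_v\psi+f_{v'}\psi'$ then solves the linearization of (3.4), which is (4.1) with $w'=\psi$. These solutions grow more slowly than $e^{\eta|z|}$, because $f_v$ and $f_{v'}$ are small. Hence (4.1) is equivalent in $C^3_\eta$ to
$$w'''=f_vw'+f_{v'}w''+\lambda\,(b_0w+b_1w'+b_2w'').\tag{4.2}$$
The $b_j$ are analytic in $\lambda$, and $b_0=6/c_0$ at the critical state with $\lambda=0$.

The $b_j$ are also Lipschitz functions of $(v(z),v'(z),a,c,J)$. Indeed, Gronwall's inequality for (3.5) shows that two small profiles separate no faster than $e^{\eta|z|}$. The two operators $\mathcal L$ therefore differ, as maps $C^3_\eta\to C^1_{2\eta}$, by at most a constant times the difference of these data. The isomorphism with weight $2\eta$ transfers this bound to the coefficients.

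### 4.2 Waves on the plateaus

On the plateau $h_\pm$, the exponents of (4.2) are the three small zeros $\nu_1^\pm,\nu_2^\pm,\nu_3^\pm$ of (3.2). We order them by decreasing real part.

Put $\nu=\delta\mu$, $\lambda=c_0\delta^3\Lambda/6$ and $b=2\beta$. For bounded $\Lambda$, expansion of (3.2) with (3.11) gives
$$\begin{gathered}\Lambda=p_\pm(\mu)+\delta\,\pi_\pm(\mu)+O(\delta^2),\qquad p_\pm=\mu^3\pm b\mu^2-2\mu,\\ \pi_\pm=\pm e_1\mu+e_2\mu^2\mp bd\mu^3-\tfrac34d\mu^4,\\ e_1=4q_4-6R_1,\qquad e_2=bR_1+q_3+\tfrac d2(6-g_*).\end{gathered}\tag{4.3}$$

First take $\delta=0$. Let $x_1>0>x_3$ be the nonzero zeros of $p_\pm$. We have
$${\rm Re}\,p_\pm(x+iy)=p_\pm(x)-(3x\pm b)y^2 .$$
This is negative in the strip $\max(0,\mp b/3)<x<x_1$ and positive in the strip $x_3<x<\min(0,\mp b/3)$. No root enters the first strip while ${\rm Re}\,\Lambda\ge0$, and none enters the second while ${\rm Re}\,\Lambda\le0$. By continuation from $\Lambda=0$,
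$$\begin{aligned}&{\rm Re}\,\mu_1\ge x_1>{\rm Re}\,\mu_2&&\text{for }{\rm Re}\,\Lambda\ge0,\\ &{\rm Re}\,\mu_2>x_3\ge{\rm Re}\,\mu_3&&\text{for }{\rm Re}\,\Lambda=0 .\end{aligned}\tag{4.4}$$
Equality in the first line occurs only at $\Lambda=0$. The argument is valid for either sign of $b$.

For large $\Lambda$, write $\lambda=c_0k^3e^{i\vartheta}/6$, $\nu=km$ and $\tau=\delta/k$. The function $k^{-3}\Delta$ is smooth in $(m,\tau,k)$. For $k\ge K\delta$, its three zeros $m$ are close to the cube roots of $e^{i\vartheta}$. Combining this with (4.4), we obtain on both plateaus
$$\begin{aligned}&{\rm Re}\,\nu_1>\max(0,{\rm Re}\,\nu_2)&&\text{on }\mathbb D,\\ &{\rm Re}\,\nu_3<\min(0,{\rm Re}\,\nu_2)&&\text{on the diameter of }\mathbb D .\end{aligned}\tag{4.5}$$

The root $\nu_2$ describes the wave that drifts around the ring. Its mean growth per car is
$$G_\phi(\lambda)=\phi\,{\rm Re}\,\nu_2^-+(1-\phi)\,{\rm Re}\,\nu_2^+ .$$
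Since $h_+$ is stable, ${\rm Re}\,\nu_2^+(i\omega)$ has no zero for $0<\omega\le\lambda_0$. By (4.3) it is negative there. Define $\phi_*$ and $h_*$ by
$$\frac{1-\phi_*}{\phi_*}=\sup_{0<\omega\le\lambda_0}\frac{{\rm Re}\,\nu_2^-(i\omega)}{-{\rm Re}\,\nu_2^+(i\omega)},\qquad h_*=\phi_*h_-+(1-\phi_*)h_+ .\tag{4.6}$$
If $\phi>\phi_*$, then $G_\phi>0$ somewhere on the diameter. If $\phi<\phi_*$, then $G_\phi<0$ on the diameter except at the origin.

On the arc of $\mathbb D$ we have ${\rm Re}\,\nu_2^\pm<0$. At $\epsilon=0$ this holds at the point $\lambda=\lambda_0$, hence on the whole arc by (3.3), and it persists for small $\epsilon$. Also ${\rm Re}\,\nu_2^\pm$ is subharmonic, being the larger real part of the roots of a quadratic with analytic coefficients. The maximum principle gives
$$G_\phi<0\ \text{ on }\mathbb D\setminus\{0\}\qquad\text{if }\phi<\phi_* .\tag{4.7}$$

We now evaluate $\phi_*$. Let $\Lambda=i\Omega$ be bounded, and write $\mu=-X+iy$ for $\mu_2^+$ at $\delta=0$. The symmetries $p_-(-\mu)=-p_+(\mu)$ and $\pi_-(-\mu)=\pi_+(\mu)$ give
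$$\delta^{-1}G_\phi=(2\phi-1)X-\delta\,{\rm Re}\frac{\pi_+(\mu)}{p_+'(\mu)}+O(\delta^2\Omega^2).\tag{4.8}$$
The error contains the factor $\Omega^2$ because $G_\phi$ is even in $\Omega$ and vanishes at zero.

Near zero $X\simeq\beta\Omega^2/4$, and $X$ covers $(0,b/3)$ as $\Omega$ covers $(0,\infty)$. The condition ${\rm Re}\,p_+(\mu)=0$ gives
$$|\mu|^2=XS,\qquad S=2X+\frac{2(1+X^2)}{b-3X}.$$
Let $u_{1,2}=(-b\mp\sqrt{b^2+6})/3$ be the zeros of $p_+'$. Then
$$\frac{\pi_+}{p_+'}=-\frac d4\mu^2-\frac{bd}6\mu+\sum_{j=1}^2\frac{P_j\,\mu}{\mu-u_j},\qquad P_j=\frac{(e_2-d/2+b^2d/3)u_j+e_1-bd/3}{6u_j+2b}.$$
Taking the real part and dividing by $X$, we obtain
$$\Psi(X)=\frac{d\,(1+X^2)}{2(b-3X)}+\frac{bd}6+\sum_{j=1}^2\frac{P_j(S+u_j)}{XS+2u_jX+u_j^2}.\tag{4.9}$$
This function is continuous on $[0,b/3)$ and tends to $+\infty$ at $b/3$. We call its minimum $\Theta$.

It remains to show that the frequencies with $k\ge K\delta$ play no role. Let $m^\pm(\tau,k)$ be the middle roots for $\vartheta=\pi/2$. At $k=0$, the symmetry of $p_\pm$ gives ${\rm Re}(m^++m^-)=0$ for all small $\tau$. At $\tau=0$, both roots solve $i=m^3-\frac34dkm^4+O(k^2)$, and $m^+=m^-$. Therefore
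$${\rm Re}(m^++m^-)=k\,[-d/2+O(\tau+k)],\qquad m^+-m^-=O(\tau).$$
It follows that
$$G_\phi\le-dK^2\delta^2/8+C_0\,|\phi-\tfrac12|\,\delta,$$
with $C_0$ independent of $K$. For large $K$ this is negative whenever $|\phi-\frac12|\le(|\Theta|+1)\delta$. Hence (4.8) determines the threshold:
$$\phi_*=\tfrac12+\tfrac12\Theta\delta+O(\delta^2).\tag{4.10}$$
Together with (3.11), this gives the expansion (2.7).

### 4.3 Waves at a front

Consider (4.2) along one front, and label its two ends L and R. The coefficients converge exponentially at both ends. By (4.5) there is a unique solution $w_1\sim e^{\nu_1^{\rm L}z}$ as $z\to-\infty$. The Evans function
$$E(\lambda)=\lim_{z\to+\infty}e^{-\nu_1^{\rm R}z}w_1(z)$$
is analytic near $\mathbb D$. We claim that *$E$ has a simple zero at $\lambda=0$ and no other zero in $\mathbb D$.*

Suppose first that $k\ge K\delta$. Since $f_v=O(\delta^2)$ and $f_{v'}=O(\delta)$, Eq. (4.2) in the variable $kz$ is uniformly close to $w'''=e^{i\vartheta}w$. The latter has one exponent with real part at least $\sqrt3/2$ and two with real part at most zero. Exponential dichotomies persist under uniformly small perturbations [18]. Thus $w_1$ grows faster than $e^{kz/2}$, while the modes 2 and 3 grow more slowly. Hence $E\ne0$.

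For bounded $\Lambda$, the scaled form of (4.2) converges as $\delta\to0$, with uniformly exponential tails, to
$$\Lambda w=w'''+2\beta(Rw')'+(1-3R^2)w',\qquad R=\tanh\theta\zeta .\tag{4.11}$$
So $E$ converges locally uniformly to the Evans function $E_0(\Lambda)$ of (4.11). The change $(R,\beta)\to(-R,-\beta)$ turns the antikink into a kink. It therefore suffices to treat $\theta>0$, with $2\theta^2-2\beta\theta=1$ and $\beta$ of either sign.

Equation (4.11) can be solved exactly. Put $\xi=e^{2\theta\zeta}$ and $W=(1+\xi)w$. Multiply (4.11) by $(1+\xi)^2$ and use
$$p_-(\mu+2\theta)+p_+(\mu-2\theta)=2\mu^3+8(1+\beta\theta)\mu .$$
This gives
$$[p_-(\partial)-\Lambda]W+\xi\,[p_+(\partial-2\theta)-\Lambda]W=0 .$$
With $l_j=\mu_j^-/2\theta$ and $r_j=\mu_j^+/2\theta$, the required solution is
$$W=\xi^{l_1}\,{}_3F_2\big(l_1-r_1-1,\ l_1-r_2-1,\ l_1-r_3-1;\ 1+l_1-l_2,\ 1+l_1-l_3;\ -\xi\big).$$
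The coefficient of $\xi^{r_1+1}$ at infinity is given by the standard connection formula [19]:
$$E_0(\Lambda)=\prod_{j=2,3}\frac{\Gamma(1+l_1-l_j)\,\Gamma(r_1-r_j)}{\Gamma(l_1-r_j-1)\,\Gamma(2+r_1-l_j)} .\tag{4.12}$$

On the imaginary axis ${\rm Re}\,\mu_1^\mp=-{\rm Re}\,\mu_3^\pm$, and the three roots $\mu_j^\pm$ add up to $\mp2\beta$. In (4.4), $x_1$ equals $1/\theta$ for $p_+$ and $2\theta$ for $p_-$. Hence, on that axis,
$${\rm Re}(\mu_1^--\mu_2^+)={\rm Re}\,\mu_1^++2\beta\ge2\theta,\qquad {\rm Re}(\mu_1^+-\mu_2^-)={\rm Re}\,\mu_1^--2\beta\ge1/\theta,$$
with equality only at $\Lambda=0$. Both left-hand sides are superharmonic in the right half plane and tend to $+\infty$ at infinity. The inequalities therefore hold strictly in that half plane.

Thus every argument in (4.12) has positive real part for ${\rm Re}\,\Lambda\ge0$, except $l_1-r_2-1$ at $\Lambda=0$. That argument has a simple zero, since
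$$\frac{d}{d\Lambda}(\mu_1^--\mu_2^+)\Big|_{\Lambda=0}=\frac1{p_-'(2\theta)}+\frac12>0 .$$
By Hurwitz's theorem, $E$ has just one zero near the set ${\rm Re}\,\Lambda\ge0$, $|\Lambda|\le K^3$, and it is simple. This zero is $\lambda=0$, where $w_1$ is proportional to the bounded function $v-h^{\rm L}$. The claim is proved.

Next we find the transmission through the front. Regard (4.2) as a first-order system, with asymptotic eigenvectors $(1,\nu,\nu^2)$. Near the diameter of $\mathbb D$, its second exterior power has the strictly dominant exponent $\nu_1+\nu_2$. Let $\tilde E$ be the Evans function of this exterior system, defined in the same way as $E$.

For small $\lambda$, choose an analytic solution $w_2=e^{\nu_2^{\rm L}z}+O(e^{\ell z})$ at $-\infty$. At $\lambda=0$ it is a combination of $1$ and $v$, so its coefficient of mode 1 at $+\infty$ vanishes. Since the zero of $E$ is simple, we can remove that mode by subtracting an analytic multiple of $w_1$. We obtain an analytic solution $w$ with
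$$w=e^{\nu_2^{\rm L}z}+O(e^{\ell z})\ \ (z\to-\infty),\qquad w=T(\lambda)e^{\nu_2^{\rm R}z}+O(e^{-\ell z})\ \ (z\to+\infty).$$
Taking the exterior product with $w_1$ shows that $\tilde E=TE$.

At $\lambda=0$ we have $w=\gamma_0+\gamma_1v$ with constants $\gamma_0,\gamma_1$, and $\psi=\partial_\lambda w'$ is bounded. Let $\mathcal K$ be the linearization of (3.4), so that $\mathcal L(0)w=\mathcal Kw'$. Differentiate (4.1) in $\lambda$, and differentiate (3.4) in $c$ along the curve of fronts:
$$\mathcal K\psi=-w-\frac{2c}aw',\qquad \mathcal K\,\partial_cv=-(v-H)-\frac{2c}av' .$$
Therefore $\mathcal K(\psi-\gamma_1\partial_cv)=-(\gamma_0+\gamma_1H)$.

The equation $\mathcal Ku=-1$ has no bounded solution. To see this, differentiate (ii) with respect to $J$. Every solution of $u''=f_vu+f_{v'}u'+f_J$ then solves $\mathcal Ku=-1$, and by section 4.1 any bounded solution of the latter is among them. But the planar equation has no bounded solution, because its Melnikov integral is nonzero.

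Hence $w=\gamma_1(v-H)$ and $T(0)=(h^{\rm R}-H)/(h^{\rm L}-H)$. By (3.12), the two fronts together damp the longest waves:
$$T_0\equiv T_{\rm K}(0)T_{\rm A}(0)=\frac{h_+-H_{\rm K}}{h_+-H_{\rm A}}\cdot\frac{H_{\rm A}-h_-}{H_{\rm K}-h_-}\in(0,1).\tag{4.13}$$

### 4.4 One circuit of the ring

Let $\mathcal M(\lambda)$ be the monodromy matrix of (4.2) over the period $N$, and put $\Sigma_j=N_+\nu_j^++N_-\nu_j^-$. The eigenvalues in $\mathbb D$ are the zeros of
$$\mathcal D_N=e^{-\Sigma_1}\det(\mathcal M-I)=e^{-\Sigma_1}\big(\det\mathcal M-{\rm tr}\wedge^2\!\mathcal M+{\rm tr}\,\mathcal M-1\big).$$

We use the following estimate. Suppose that the matrix of a linear system converges exponentially at both ends, and that each limit has a simple, strictly dominant eigenvalue, with right and left eigenvectors $\mathbf e$ and $\mathbf e^*$. Subtract that eigenvalue on each half-line. By Duhamel's formula the forward propagator is then bounded, and from $-t'$ to $t$ it equals
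$$E\,\mathbf e_{\rm R}\mathbf e^*_{\rm L}+O(e^{-\ell\min(t,t')}).$$
By boundedness, changing the matrix by $O(e^{-\ell N})$ over a length $O(N)$ changes this propagator by $O(Ne^{-\ell N})$.

Cut the ring at the midpoints of the two plateaus. By sections 3.3 and 4.1, the coefficients on each piece are exponentially close to those of a single front. The estimate gives
$$\begin{aligned}{\rm tr}\,\mathcal M&=e^{\Sigma_1}\big[E_{\rm K}E_{\rm A}+O(e^{-\ell N})\big]&&\text{on }\mathbb D,\\ {\rm tr}\wedge^2\!\mathcal M&=e^{\Sigma_1+\Sigma_2}\big[\tilde E_{\rm K}\tilde E_{\rm A}+O(e^{-\ell N})\big]&&\text{near the diameter.}\end{aligned}$$
Everywhere on $\mathbb D$, Gronwall's inequality gives $\|\wedge^2\!\mathcal M\|\le e^{{\rm Re}(\Sigma_1+\Sigma_2)+o(N)}$. Liouville's formula gives $\det\mathcal M=O(e^{{\rm Re}(\Sigma_1+\Sigma_2+\Sigma_3)})$.

With (4.5), we find in a full neighborhood of the diameter
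$$\mathcal D_N=E_{\rm K}E_{\rm A}-e^{\Sigma_2}\tilde E_{\rm K}\tilde E_{\rm A}+O(e^{-\ell N})\big(1+|e^{\Sigma_2}|\big).\tag{4.14}$$
Uniformly on compact subsets of $\mathbb D$ where $G_\phi<0$, we find
$$\mathcal D_N=E_{\rm K}E_{\rm A}+o(1).\tag{4.15}$$

**The case $\phi<\phi_*$.** By (4.13), we can choose a small disc about the origin on which $|T_{\rm K}T_{\rm A}|$ stays below a constant less than one. Outside this disc, (4.7), (4.15) and section 4.3 exclude zeros in $\mathbb D$.

Inside the disc, the main term of (4.14) is
$$E_{\rm K}E_{\rm A}\,\big(1-T_{\rm K}T_{\rm A}e^{\Sigma_2}\big).$$
For large $N$ we have $N_-/N<\phi_*$, so $|e^{\Sigma_2}|\le1$ when ${\rm Re}\,\lambda\ge0$. The modulus of the main term is then at least ${\rm const}\,|\lambda|^2$. This excludes zeros with $|\lambda|\ge N^{-2}$ and ${\rm Re}\,\lambda\ge0$.

On the full disc $|\lambda|\le N^{-2}$ we have $e^{\Sigma_2}=1+O(1/N)$, and Rouché's theorem gives exactly two zeros. Both lie at the origin, since $1$ and $v$ provide two null vectors of $\mathcal M(0)-I$.

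Finally, the eigenvalue 1 of $\mathcal S$ has algebraic multiplicity two. A third eigenvector would force a triple zero of $\mathcal D_N$. A generalized eigenvector would give a perturbation $t\,\hat w(n+ct)+\tilde w(n+ct)$, with $\hat w\neq0$ and both functions periodic. In that case
$$\mathcal L(\lambda)(\hat w+\lambda\tilde w)=O(\lambda^2).$$
By the isomorphism of section 4.1, the exact solution with the same data at $z=0$ differs from $\hat w+\lambda\tilde w$ by $O(\lambda^2)$. Then $\mathcal M(\lambda)-I$ would map these data to $O(\lambda^2)$, and a second null vector to $O(\lambda)$. This again forces a triple zero. Thus the jam is orbitally asymptotically stable.

**The case $\phi>\phi_*$.** We use a harmonic function argument familiar from the theory of zeros of partition functions [20]. The function $\tilde E_{\rm K}\tilde E_{\rm A}$ is analytic near the diameter, and by (4.13) it is not identically zero. Hence there is an interior point $\lambda_1$ of $\mathbb D$, near the diameter, at which this function is nonzero and $G_\phi>0$. By (4.14),
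$$N^{-1}\log|\mathcal D_N(\lambda_1)|\to G_\phi(\lambda_1)>0 .$$

Let $\mathbb D'$ be the part of the interior of $\mathbb D$ with ${\rm Re}\,\lambda>\frac12{\rm Re}\,\lambda_1$. Suppose that $\mathcal D_N$ has no zero in $\mathbb D'$ for infinitely many $N$. For these $N$, the functions $N^{-1}\log|\mathcal D_N|$ are harmonic on $\mathbb D'$ and uniformly bounded above. By (4.15) they tend to zero on an open set near the arc. By Harnack's theorem, a subsequence converges to a harmonic function, which must vanish identically. This contradicts the limit at $\lambda_1$.

So for all large $N$ there is an eigenvalue with ${\rm Re}\,\lambda>\frac12{\rm Re}\,\lambda_1$. Since $\phi<\phi_*$ is equivalent to $\bar h>h_*$, the proof of the theorem is complete.

### 4.5 The model of Hayakawa and Nakanishi

For (2.2), put $s=\tanh(h-2)$. Then
$$Q=f_0\big[(1+\tanh2)^2-(1-s)^2\big],\qquad D=2(1-s^2),$$
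and (2.3) holds at $s=-1/3$. We find
$$\alpha=\sqrt{\frac38},\qquad \beta=\frac{3\sqrt3}{8\sqrt2f_0}=0.90204,\qquad \sqrt6\,(d,q_2,q_3,q_4)=\Big(4\beta,\ \frac32,\ -3\beta,\ -\frac14\Big).$$
Equation (2.5) becomes
$$g_*=\frac78+\frac{59}{24}\rho=\frac{61\beta^2+132}{3(12\beta^2+25)}=1.74159 .$$
This is exactly $1/\gamma^*$ of Ref. [1], so their amplitude $A=1.13663$ is confirmed. Equations (3.9) and (3.11) give $\sqrt6R_1=-0.20794$, and hence the new coefficient $B=-0.1791$.

The constants in (4.9) are
$$\sqrt6\,(e_1,e_2)=(0.2476,\ 4.6012),\quad (u_1,u_2)=(-1.6154,\ 0.4127),\quad \sqrt6\,(P_1,P_2)=(2.0979,\ 0.1393).$$
In $\sqrt6\,\Psi$, the first two terms add up to at least $1+b^2/3>2.084$, and the term $j=2$ is positive. The function $S$ increases from $2/b>1.108$ and exceeds $|u_1|$ for $X\ge0.13$. The term $j=1$ can therefore be negative only for $X<0.13$. There its denominator $|\mu-u_1|^2$ exceeds $1.485^2$, so the term exceeds $-0.484$.

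Substitution also gives $\sqrt6\,\Psi(0.05)\simeq2.79$ and $\sqrt6\,\Psi(0)\simeq2.92$. Thus
$$1.6<\sqrt6\,\Theta<2.8,\qquad 1.5<C<2.6 .$$
The minimum is not at $X=0$. The instability therefore sets in at a finite wavelength, of order $1/\epsilon$ cars, and a long-wave criterion would misplace the threshold.

## 5. Concluding Remarks

For the model (2.2) on a long ring, the coexistence interval splits into three parts. Here $h_*\simeq h_c-C\epsilon^2$ and $h_{\rm neu}\simeq h_c+\frac32\epsilon^2$.

| Mean headway | Uniform flow | Single jam |
|---|---|---|
| $h_-<\bar h<h_*$ | unstable | unstable |
| $h_*<\bar h<h_{\rm neu}$ | unstable | stable |
| $h_{\rm neu}<\bar h<h_+$ | stable | stable |

In Fig. 2 of Ref. [1], each plateau holds half of the cars. At leading order the gain on one plateau then cancels the loss on the other. The next order is stabilizing because $\Theta>0$, and the fronts damp the longest waves by (4.13). This is why the linearly unstable branch can be observed. The theorem also predicts that the same jam breaks down on a long ring when the mean headway is lowered past $h_*$, a change of only $O(\epsilon^2)$.

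We have not estimated how large $N$ must be for given $\epsilon$ and $\bar h$, so the theorem does not literally cover the individual runs of Ref. [1]. It says nothing about $\bar h=h_*$, the size of the basin of attraction, or the noisy model behind the $f^{-4/3}$ spectrum. The state reached for $h_-<\bar h<h_*$, where both the uniform flow and the single jam are unstable, remains to be identified.

In summary, we have constructed the asymmetric kink-antikink pair for the general model (2.1), obtained its coexistence curve to second order, and found the sharp density threshold for the nonlinear stability of the jam that it forms on a long ring.
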